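\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,hmarginratio=1:1]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}{Problem}[section]
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{step}{Step}
\newtheorem*{remk}{Remark}

\DeclareMathOperator{\con}{\mathsf{con}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\V}{\mathbf{V}}

\begin{document}
\title{Growth in semigroup varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a nonperiodic semigroup variety of finite axiomatic rank contains a finitely generated semigroup of exponential growth if and only if all Zimin words are isoterms for it. In the opposite case we bound the growth, and the number of iterated logarithms in the bound is optimal. We also show that a finitely based variety of nilsemigroups is either locally finite or of exponential growth.
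\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Problems of Burnside type ask which identities force a finitely generated algebra to be finite. When finiteness fails, one asks how much the identities slow down the growth. For example, finitely generated commutative semigroups grow polynomially, while the law $x^2\approx x^3$ is compatible with exponential growth.

For semigroups, the finiteness question is governed by the \emph{Zimin words}
\[
Z_1:=z_1,\qquad Z_{n+1}:=Z_nz_{n+1}Z_n.
\]
Mark Sapir~\cite{Sap87} proved that the nilsemigroups of a variety defined by identities in $n$ variables are locally finite precisely when the variety satisfies a nontrivial identity of the form $Z_{n+1}\approx\bw$. He then raised the question of growth. In 1989 he asked for a description of the varieties whose finitely generated members grow polynomially, and in 1993 he conjectured a connection between growth and unavoidable words; see \cite{Shn08} and Lev Shneerson's account in~\cite{BGOV25}. Shneerson found relatively free semigroups of intermediate growth~\cite{Shn01}, and he described the varieties of polynomial growth among nonperiodic varieties of finite axiomatic rank~\cite{Shn08}.

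Thus all three types of growth occur, and the border between polynomial and intermediate growth is known. This paper deals with the other border: \emph{which varieties contain a finitely generated semigroup of exponential growth?} As far as we know, this question has remained open. We answer it for the class of varieties treated in~\cite{Shn08}, and also for periodic varieties of finite axiomatic rank whose groups are locally finite. Below $\gamma_S$ is the growth function of $S$ and $\log^{(i)}$ is the $i$-fold iterated logarithm.

\begin{mainthm}
Let $\V$ be a semigroup variety defined by identities in at most $n$ variables, $n\ge2$. Suppose that either $\V$ is nonperiodic or all groups in $\V$ are locally finite. The following are equivalent:
\begin{itemize}
\item[(i)] all finitely generated semigroups in $\V$ have subexponential growth;
\item[(ii)] all finitely generated nilsemigroups in $\V$ have subexponential growth;
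\item[(iii)] all nilsemigroups in $\V$ are locally finite;
\item[(iv)] $\V$ satisfies a nontrivial identity of the form $Z_{n+1}\approx\bw$;
\item[(v)] for every finitely generated $S\in\V$, there is $\varepsilon>0$ such that
$\log\gamma_S(m)\le m/(\log^{(n-2)}m)^{\varepsilon}$ for all large $m$.
\end{itemize}
\end{mainthm}

For a finite system of identities, condition (iv) can be checked by an algorithm. The hardest implication is (ii)$\Rightarrow$(iii). It needs no assumption on periodicity or on groups.

Section~\ref{sec:prelim} fixes the terminology and states the results that we quote. Section~\ref{sec:exp} constructs nilsemigroups of exponential growth. Section~\ref{sec:subexp} gives the upper bound, shows in what sense it is sharp, and completes the proof of the Main Theorem. We assume only the basics of equational logic, as in \cite[Chapter~II]{BuSa81}. Background on growth and on Zimin words can be found in \cite[Chapter~3]{Sap14}.

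\section{Preliminaries}
\label{sec:prelim}

\subsection{Growth functions}
Let $S$ be a semigroup generated by a finite set $A$. Its \emph{growth function} $\gamma_S(m)$ counts the elements represented by words of length at most $m$ over $A$. The growth is \emph{subexponential} if $\log\gamma_S(m)=o(m)$ and \emph{exponential} otherwise; this does not depend on $A$. Subexponential growth that has no polynomial bound is \emph{intermediate}. A variety has \emph{exponential growth} if one of its finitely generated members does.

Logarithms are to base~2. We put $\log^{(0)}m=\exp^{(0)}m:=m$ and
\[
\log^{(i+1)}m:=\log\log^{(i)}m,\qquad \exp^{(i+1)}m:=2^{\exp^{(i)}m}.
\]

\subsection{Identities, isoterms, and Zimin words}
Bold letters denote words. We write $|\bw|$ for the length of $\bw$ and $\con(\bw)$ for the set of its variables. For a set $K$ of variables, $\bw[K]$ is the possibly empty word obtained from $\bw$ by erasing the variables outside $K$. A \emph{substitution} $\varphi$ sends variables to nonempty words, and $\varphi(\bw)$ is then an \emph{instance} of~$\bw$.

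An identity $\bu\approx\bv$ is \emph{nontrivial} if $\bu\ne\bv$, and \emph{balanced} if each variable has as many occurrences in $\bu$ as in $\bv$. A variety is \emph{periodic} if it satisfies $x^i\approx x^j$ for some $i\ne j$. All identities of a nonperiodic variety are balanced. A variety has \emph{finite axiomatic rank} if it is defined by a possibly infinite set of identities in boundedly many variables. A \emph{nilsemigroup} is a semigroup with zero in which every element has a power equal to zero.

A word $\bw$ is an \emph{isoterm} for a variety $\V$ if $\V$ satisfies no nontrivial identity $\bw\approx\bw'$. Factors of isoterms are isoterms. Let $\V$ be defined by a set $\Sigma$ of identities, which we always take to be closed under interchanging the two sides. By the completeness theorem of equational logic, $\bw$ is an isoterm for $\V$ if and only if
\begin{equation}\label{eq:isoterm}
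\varphi(\bu)=\varphi(\bv)\ \text{ whenever $\bu\approx\bv$ is in $\Sigma$ and $\varphi(\bu)$ is a factor of $\bw$.}
\end{equation}

We quote two results.

\begin{prop}[{\cite{BEM79,Zim82}}]\label{prop:zimin}
For every $n$ and every finite alphabet, all sufficiently long words over this alphabet have a factor that is an instance of $Z_n$.
\end{prop}

\begin{prop}[{\cite{Sap87}; see also \cite[Chapter~3]{Sap14}}]\label{prop:sapir}
Let $\V$ be defined by identities in at most $n$ variables.
\begin{itemize}
\item[(a)] All nilsemigroups in $\V$ are locally finite if and only if $Z_{n+1}$ is not an isoterm for $\V$.
\item[(b)] If\/ $\V$ is periodic and all its groups and nilsemigroups are locally finite, then all finitely generated semigroups in $\V$ are finite.
\end{itemize}
\end{prop}

\section{Varieties of exponential growth}
\label{sec:exp}

\subsection{Known results and our contribution}
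Suppose that $\V$ has finite axiomatic rank and all Zimin words are isoterms for $\V$. Sapir~\cite{Sap87} obtained an infinite finitely generated nilsemigroup in $\V$ from the factors of the iterates of a uniform morphism. This semigroup has only polynomial growth.

If one merely wants to avoid a pattern, it is easy to pass from infinitely many words to exponentially many: color the letters of a long avoiding word arbitrarily in two colors. (Growth questions of this kind are studied in~\cite{BMT89}.) Coloring does not preserve isoterms, however, because an identity may move the colors. Nor can we avoid all sides of the defining identities, since some of them may be unavoidable. We therefore need words that carry a linear amount of free information and still cannot be changed by any of the identities.

\begin{thm}\label{thm:exp}
For every $n$, there is a set $\mathcal L$ of square-free words over a finite alphabet such that:
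\begin{itemize}
\item[(a)] $\mathcal L$ is closed under taking factors and has at least $2^{\lfloor m/2\rfloor}$ words of each length $m$;
\item[(b)] if a variety $\V$ is defined by identities in at most $n$ variables and $Z_{n+3}$ is an isoterm for $\V$, then every word in $\mathcal L$ is an isoterm for $\V$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:nil}
In a variety $\V$ of finite axiomatic rank, either all nilsemigroups are locally finite, or some finitely generated semigroup in which all squares are zero has exponential growth.
\end{cor}

\begin{proof}
Let $\V$ be defined by identities in at most $n$ variables. If the first alternative fails, then $Z_{n+3}$ is an isoterm for $\V$, by Proposition~\ref{prop:sapir}(a) with $n+2$ in place of $n$. Consider the free semigroup of $\V$ over the alphabet of $\mathcal L$. By Theorem~\ref{thm:exp}, the words of $\mathcal L$ represent distinct elements, and the remaining elements form an ideal containing all squares. The Rees quotient by this ideal is as required.
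\end{proof}

In particular, a finitely based variety of nilsemigroups is either locally finite or of exponential growth.

\subsection{Proofs}
Throughout this subsection, $n$ is fixed and
\[
N:=n+2,\qquad b:=2^{N+3}.
\]

\subsubsection{Labelings}
The hypothesis on $Z_{n+3}$ is used only through Lemma~\ref{lem:label} below. The lemma rests on the deletion of free sets of variables, a technique from \cite{BEM79,Zim82} that Sapir~\cite{Sap87} applied to identities.

A \emph{labeling} of a word $\bu[K]$ is a pair of maps $\alpha,\beta$ from $K$ to some set such that $\beta(x)=\alpha(x')$ whenever $xx'$ is a factor of $\bu[K]$. For a fixed word $\bu$ and sets $K'\subseteq K\subseteq\con(\bu)$, write $K\to K'$ if $\bu[K]$ has a labeling with values in $\{0,1\}$ such that $\alpha(x)=0$ and $\beta(x)=1$ for all $x\in K\setminus K'$. Call $K$ \emph{admissible} for $\bu$ if $K$ is a member of a chain $\con(\bu)\to\dots\to\varnothing$.

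\begin{lem}\label{lem:label}
Let $Z_{N+1}$ be an isoterm for a variety that satisfies $\bu\approx\bv$, where $|\con(\bu)|\le N$, and let $K$ be admissible for $\bu$. Then $\con(\bv)\subseteq\con(\bu)$, both $\bu$ and $\bv$ have length less than $2^{N+1}$, and every labeling of $\bu[K]$ is a labeling of $\bv[K]$.
\end{lem}

\begin{proof}
Composing a labeling with characteristic functions of points, we see that it suffices to treat a labeling of $\bu[K]$ with values in $\{0,1\}$. Choose a chain $\con(\bu)=K_0\to\dots\to K_h=\varnothing$ in which all inclusions are strict, except for one step $K\to K$ witnessed by the given labeling. Then $h\le N+1$. Let $\alpha_i,\beta_i$ witness the step $K_i\to K_{i+1}$.

Put $\mu(z_{a_1}z_{a_2}\cdots z_{a_l}):=z_{a_1+1}z_1z_{a_2+1}z_1\cdots z_1z_{a_l+1}$, so that $Z_{l+1}=z_1\mu(Z_l)z_1$. For $i=h-1,\dots,0$, define a substitution $\psi_i$ on $K_i$ by
\[
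\psi_i(x):=\begin{cases}
z_1&\text{if }x\notin K_{i+1},\\
z_1^{1-\alpha_i(x)}\mu(\psi_{i+1}(x))z_1^{\beta_i(x)}&\text{if }x\in K_{i+1}.
\end{cases}
\]
Call a word \emph{alternating} if exactly one of any two adjacent letters is $z_1$. Each $\psi_i(x)$ is alternating. It begins with $z_1$ exactly when $\alpha_i(x)=0$, and it ends with $z_1$ exactly when $\beta_i(x)=1$. Hence, for a word $\bw$ over $K_i$, the word $\psi_i(\bw)$ is alternating if and only if $\alpha_i,\beta_i$ is a labeling of $\bw$. Moreover, erasing $z_1$ from $\psi_i(\bw)$ and lowering all indices by one gives $\psi_{i+1}(\bw[K_{i+1}])$.

By downward induction, $\psi_i(\bu[K_i])$ is a factor of $Z_{h-i}$. So $\psi_0(\bu)$ is an isoterm. Extend $\psi_0$ by sending all other variables to $z_{N+2}$. Then $\psi_0(\bv)=\psi_0(\bu)$, which gives the claims about contents and lengths. Erasing and lowering $i$ times, we get $\psi_i(\bv[K_i])=\psi_i(\bu[K_i])$. This word is alternating, so $\alpha_i,\beta_i$ is a labeling of $\bv[K_i]$ for each~$i$.
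\end{proof}

\subsubsection{Sequences with clocks}
We build sequences in which half of the positions carry arbitrary bits. At each scale, the sequence is divided into windows. The content of a window makes a few clocks tick, and the readings of the clocks are recorded in the other half of the positions. Later these readings will serve as labelings. The clocks are selected by the values of a polynomial, as in the superimposed codes of Kautz and Singleton~\cite{KS64}.

For each \emph{level} $j$, put
\[
e:=\lceil2^{3j/4}\rceil,\qquad f:=\lceil2^{2j/3}\rceil,\qquad Q:=2^f,\qquad k:=\lceil2^{j+1}/f\rceil,
\]
let $d$ be the least power of 2 greater than $10bk$, and put
\[
H:=\frac Q{2d},\qquad R:=\frac H{8b^2}.
\]
We add the subscript $j$ to these parameters when necessary. Since $d=O(2^{j/3})$, we can fix $j_0\ge8$ such that, for all $j\ge j_0$,
\begin{gather}
R\ge1,\qquad 2^e\ge64N,\qquad \bigl(2^j/(32N)\bigr)^{3/4}\ge j+f+\log(4N),\label{eq:large}\\
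e+f+N(d+16b^2d^2)\le2^{7j/8-4}.\label{eq:room}
\end{gather}
Only levels $j\ge j_0$ are used. Note that $R$, $H$, and $Q$ are powers of 2 and that $H+2\le Q\le2^e$.

At each level, identify the field $\mathbb F$ of order $Q$ with the set of strings of $f$ bits, and fix a subset $E\subseteq\mathbb F$ of size $d$. The elements of $E\times\mathbb F$ are the \emph{clocks} of this level. Split them into $R$ ordered \emph{batches}, indexed by the residues modulo $R$, each of size $dQ/R=16b^2d^2$.

\emph{Positions} are nonnegative integers. \emph{Window} $t$ of level $j$ is the interval $[t2^j,(t+1)2^j)$. For $t\ge1$, \emph{frame} $t$ is the union of windows $t-1$ and $t$. If $j=8s+s'$ with $0\le s'<8$, we reserve for level $j$ the positions congruent to $2^s(2s'+1)$ modulo $2^{s+4}$. Reserved positions are even, no position is reserved for two levels, and each window of level $j$ has at least $2^{7j/8-4}$ positions reserved for level $j$. By \eqref{eq:room}, we can allocate among these positions, in the same way in all windows of level $j$,
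\begin{itemize}
\item an \emph{index field} of $e$ bits;
\item a \emph{shift field} of $f$ bits;
\item $d+16b^2d^2$ \emph{counter fields} of $N$ bits, each able to hold a residue modulo $N+1$.
\end{itemize}

Let $\eta$ assign a pair of bits to each position. The fields are read from the first bits. For a level $j$ and an index $t\ge1$, form the polynomial
\[
P_t:=\sigma+m_1X+\dots+m_kX^k\in\mathbb F[X].
\]
Here $\sigma$ is the content of the shift field of window $t$, and $m_1,\dots,m_k$ are obtained by cutting the $2^{j+1}$ bits of window $t-1$, padded with zeros, into strings of $f$ bits. Thus $P_t$ is determined by the content of frame $t$, and it determines the content of window $t-1$.

A clock $c=(a,a')$ \emph{ticks at} $t$ if $P_t(a)=a'$. We locate this tick at the position $t2^j$. Exactly $d$ clocks tick at each $t$. Let $\chi_c(p)$ be the number of ticks of $c$ located at positions less than $p$, taken modulo $N+1$.

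Call $\eta$ \emph{legal} if its second bit at each position $p>0$ is the parity of the 2-adic valuation of $p$, and the following hold at every level:
\begin{itemize}
\item[(L1)] the index field of window $t$ holds $t$ modulo $2^e$;
\item[(L2)] no clock ticks at both $t$ and $t'$ if $0<t-t'\le H$;
\item[(L3)] for $t\ge1$, the counter fields of window $t$ hold the values $\chi_c(t2^j)$, first for the $d$ clocks ticking at $t$ (in a fixed order of $E$), and then for the clocks of batch $t$ modulo $R$.
\end{itemize}

\begin{lem}\label{lem:legal}
Every assignment of first bits to the odd positions extends to a legal sequence.
\end{lem}

\begin{proof}
Proceed from left to right. On reaching a position $t2^j$ with $t\ge1$, we know all earlier windows of level $j$. Hence we know $P_{t'}$ for $t'<t$ and all coefficients of $P_t$ except $\sigma$. Condition (L2) excludes at most $dH<Q$ values of $\sigma$, and we choose any other value. The remaining fields of window $t$ are then prescribed by (L1) and (L3). Different levels write to different even positions, so there are no conflicts. All bits not specified in this way are set to~0.
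\end{proof}

Put $\rho:=2^{j_0+3}$. For a legal sequence $\eta$ and $p>\rho$, let
\[
\xi(p):=\bigl(\eta(p-\rho),\dots,\eta(p+\rho)\bigr).
\]
We call $\xi$ a \emph{coded sequence}. Its letters lie in a finite alphabet that depends only on $n$. A factor of $\xi$ occupying the interval $[p,p+\ell)$ carries the same information as the restriction of $\eta$ to $[p-\rho,p+\ell+\rho)$, and we say that it \emph{shows} the latter interval.

For $\ell\ge1$, let $j(\ell)$ be the largest $j$ with $2^{j+2}\le\ell+2\rho$, and put $G(\ell):=2^{j(\ell)+e_{j(\ell)}}$. Note that $j(\ell)\ge j_0$.

\begin{lem}\label{lem:gap}
Any two occurrences of a word of length $\ell$ in a coded sequence start at positions congruent modulo $G(\ell)$. Moreover, $G(\ell)\ge8N\ell$, and
\begin{equation}\label{eq:gap}
G(\ell')\ge4N\cdot2^jQ_j\quad\text{whenever }\ j\ge j_0,\ \ \ell+2\rho\ge2^j,\ \text{ and }\ \ell'\ge\ell/(4N).
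\end{equation}
\end{lem}

\begin{proof}
Let $\delta>0$ be the distance between the two occurrences, and let $s$ be the 2-adic valuation of $\delta$. If $s<j(\ell)$, then the first occurrence shows positions $p_1,p_2$ of valuations $s+1$ and $s+2$. The second bits at $p_1$ and $p_2$ differ, whereas $p_1+\delta$ and $p_2+\delta$ both have valuation $s$. This is impossible, so $2^{j(\ell)}$ divides $\delta$. The two occurrences therefore show whole windows of level $j(\ell)$ with equal contents, and (L1) gives the first claim.

We have $2^{j(\ell)}>(\ell+2\rho)/8$. The second inequality in \eqref{eq:large} now gives $G(\ell)\ge8N\ell$. Under the assumptions of \eqref{eq:gap}, we have $2^{j(\ell')}>2^j/(32N)$, and the third inequality in \eqref{eq:large} gives $e_{j(\ell')}\ge j+f_j+\log(4N)$.
\end{proof}

\subsubsection{The isoterms}
\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Let $\mathcal L$ consist of the words that, for every $T$, occur in some coded sequence at a position greater than $T$. This set is closed under taking factors, and its words are square-free by Lemma~\ref{lem:gap}. By Lemma~\ref{lem:legal}, an interval of length $m$ starting at any large even position can carry any prescribed $\lfloor m/2\rfloor$ bits at its odd positions. There are finitely many words of length $m$, so each prescription is realized by a word of $\mathcal L$. This proves~(a).

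Let $\V$ be as in (b). By \eqref{eq:isoterm}, we must show that if $\bu_0\approx\bv_0$ is a defining identity of $\V$ and $\varphi(\bu_0)\in\mathcal L$, then $\varphi(\bu_0)=\varphi(\bv_0)$. Put $m:=|\varphi(\bu_0)|$, and choose a power $\Lambda$ of 2 such that
\begin{equation}\label{eq:Lambda}
\Lambda\ge2^{N+1}m,\qquad \Lambda\ge2^jQ_j\ \text{ for }\ j_0\le j\le\max\{j_0,\log m\}.
\end{equation}
Take two new variables $y,y'$ and put $\bu:=y\bu_0y'$ and $\bv:=y\bv_0y'$. The identity $\bu\approx\bv$ holds in $\V$ and has at most $N$ variables. By the definition of $\mathcal L$, we can choose words $\varphi(y)$ and $\varphi(y')$ of length $\Lambda$ so that $\varphi(\bu)$ occurs in a coded sequence. Fix such an occurrence, and let $\eta$ be the underlying legal sequence.

Write $\ell(x):=|\varphi(x)|$. The interval occupied by $\varphi(\bu)$ splits into \emph{$\bu$-blocks}, one for each occurrence of a variable in $\bu$. Place $\varphi(\bv)$ so that it starts at the same position as $\varphi(\bu)$, and define \emph{$\bv$-blocks} likewise. Define $g(x)$ by $2^{g(x)}=G(\ell(x))$. By Lemma~\ref{lem:gap}, all $\bu$-blocks of $x$ start at positions congruent modulo $2^{g(x)}$.

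\begin{step}
\emph{A supply of admissible sets.}
\end{step}

Let $\theta$ be a 2-adic integer. An \emph{$i$-marker} is a position congruent to $\theta$ modulo $2^i$. Let $K_i$ be the set of variables that have a $\bu$-block containing an $i$-marker. Then $\con(\bu)=K_0\supseteq K_1\supseteq\cdots$. Call $\theta$ \emph{good} if $x\notin K_{g(x)}$ for all $x\in\con(\bu)$. If the binary digits of $\theta$ are independent and uniformly random, then
\begin{equation}\label{eq:prob}
\Pr[x\in K_{g(x)}]\le\ell(x)/2^{g(x)}\le1/(8N),
\end{equation}
so good $\theta$ exist. For good $\theta$, the set $K_i$ is empty for large $i$, and $g(x)>i$ for all $x\in K_i$.

Let $\theta$ be good. Put $\pi_i(p):=1$ if the least $i$-marker $\ge p$ is an $(i+1)$-marker, and $\pi_i(p):=0$ otherwise. Then $\pi_i(p+2^i)\ne\pi_i(p)$ for all $p$, and $\pi_i(p+1)\ne\pi_i(p)$ exactly when $p$ is an $i$-marker. If $g(x)>i$ and $[p,p+\ell(x))$ is a $\bu$-block of $x$, the values
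\[
\alpha_i(x):=\pi_i(p),\qquad\beta_i(x):=\pi_i(p+\ell(x))
\]
do not depend on the block. Let $M\subseteq\con(\bu)$ be such that $g(x)>i$ for all $x\in M$. Blocks of variables outside $K_i$ contain no $i$-markers, so $\alpha_i,\beta_i$ is a labeling of $\bu[K_i\cup M]$. A block of a variable $x\in K_i\setminus K_{i+1}$ contains exactly one $i$-marker, which is not an $(i+1)$-marker. Hence $\alpha_i(x)=0$ and $\beta_i(x)=1$. We have shown that
\begin{equation}\label{eq:chain}
K_i\cup M\to K_{i+1}\cup M\quad\text{if $g(x)>i$ for all $x\in M$.}
\end{equation}
Taking $M=\varnothing$, we see that every $K_i$ is admissible. By Lemma~\ref{lem:label}, $\con(\bv)\subseteq\con(\bu)$ and $|\bu|,|\bv|<2^{N+1}$. Therefore the set $B$ of the first and last positions of all $\bu$-blocks and $\bv$-blocks has at most $b$ elements.

\medskip
Say that a $\bv$-block of $x$ is \emph{aligned modulo $2^i$} if its first position is congruent modulo $2^i$ to the first position of each $\bu$-block of $x$.

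\begin{step}
\emph{The words $\varphi(\bu)$ and $\varphi(\bv)$ have equal length. If $j\ge j_0$, $2^jQ_j\le\Lambda$, and $\ell(x)+2\rho\ge2^j$, then every $\bv$-block of $x$ is aligned modulo $2^jQ_j$.}
\end{step}

We first prove, by induction on $i$, that for every good $\theta$ and every $i$ with $2^i\le\Lambda$:
\begin{itemize}
\item[$(*)$] the $\bv$-blocks of variables outside $K_i$ contain no $i$-markers, and the $\bv$-blocks of variables in $K_i$ are aligned modulo $2^{i+1}$.
\end{itemize}
If $x\notin K_i$, then $x\in K_h\setminus K_{h+1}$ for some $h<i$. Its $\bv$-blocks are aligned modulo $2^{h+1}$, so they contain no $(h+1)$-markers, and hence no $i$-markers. If $x\in K_i$, its $\bv$-blocks are aligned modulo $2^i$, so they contain as many $i$-markers as its $\bu$-blocks do. The word $\bv[K_i]$ begins with $y$, whose $\bv$-block is also its $\bu$-block. By Lemma~\ref{lem:label}, $\alpha_i,\beta_i$ is a labeling of $\bv[K_i]$. Moving along this word, we find that $\pi_i$ takes the value $\alpha_i(x)$ at the first position of each $\bv$-block of each $x\in K_i$. Positions that are congruent modulo $2^i$ and have the same value of $\pi_i$ are congruent modulo $2^{i+1}$. This proves~$(*)$.

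Apply $(*)$ to $y'$ with $2^i=\Lambda$. It shows that $|\varphi(\bv)|-|\varphi(\bu)|$ is divisible by $2\Lambda$. This difference has absolute value less than $2^{N+1}m\le\Lambda$, so it is zero.

Now fix a $\bv$-block of a variable $x$ as in the statement, and let $2^i=2^jQ_j$. Choose a position $p$ of this block uniformly at random, and then choose $\theta$ uniformly subject to $\theta\equiv p\pmod{2^i}$. Let $x'\in\con(\bu)$ and $G:=G(\ell(x'))$. The event $x'\in K_{g(x')}$ means that $\theta$ is congruent modulo $G$ to one of the $\ell(x')$ positions of a fixed $\bu$-block of $x'$. There are two cases.
\begin{itemize}
\item Let $\ell(x')<\ell(x)/(4N)$. Each residue modulo $G$ is taken by $\theta$ with probability at most $1/G+1/\ell(x)$. So the event has probability at most $1/(8N)+1/(4N)$.
\item Let $\ell(x')\ge\ell(x)/(4N)$. Then $G\ge4N\cdot2^i$ by \eqref{eq:gap}. Given $p$, at most $\ell(x')/2^i+1$ of the positions in question are congruent to $p$ modulo $2^i$, and each of these is hit with probability $2^i/G$. We get the same bound.
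\end{itemize}
Hence some such $\theta$ is good. For this $\theta$, our block contains the $i$-marker $p$, so it is aligned modulo $2^i$ by~$(*)$.

\begin{step}
\emph{A level at which the differences are sparse.}
\end{step}

Each letter of a coded sequence is a tuple of $2\rho+1$ entries. Assign to $x$ the first $2\rho$ entries of the first letter of $\varphi(x)$ and the last $2\rho$ entries of its last letter. This is a labeling of $\bu$, and hence of $\bv$ by Lemma~\ref{lem:label}. So consecutive letters of $\varphi(\bv)$ overlap consistently, and $\varphi(\bv)$ arises from a sequence $\eta'$ of pairs of bits in the same way as $\varphi(\bu)$ arises from $\eta$. The sequence $\eta'$ is defined on the interval shown by $\varphi(\bu)$. We do not assume that it satisfies (L1)--(L3).

Suppose that $\varphi(\bu)\ne\varphi(\bv)$. Then the set $\Delta$ of positions at which $\eta'$ differs from $\eta$ is nonempty. It lies in the interval of length $m$ occupied by $\varphi(\bu_0)$.

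At level $j$, call an index $t\ge1$
\begin{itemize}
\item \emph{altered} if window $t-1$ meets $\Delta$;
\item \emph{cut} if frame $t$ meets $B$;
\item \emph{exceptional} if $j>j_0$ and $t$ is congruent to a cut index modulo $2^{e_j}$.
\end{itemize}
Each level has at most $2b$ cut indices. If $2^j\ge m$, every altered index is cut, since a window that meets $\Delta$ then contains the first or the last position of $\varphi(\bu_0)$. On the other hand, no index of level $j_0$ is exceptional. So there is a largest level $j$ with an altered nonexceptional index $t_0$, and $j\le\max\{j_0,\log m\}$.

From now on, windows, frames, clocks, and parameters refer to this level unless another is named. Let $J:=\{t\mid |t-t_0|\le H\}$. By \eqref{eq:Lambda}, Step~2 applies to $j$, and the frames with indices in $J$ lie in the interval occupied by $\varphi(\bu)$. These frames meet at most $H+2\le2^{e_{j+1}}$ consecutive windows of level $j+1$. At level $j+1$ all altered indices are exceptional, so at most $2b$ of those windows meet $\Delta$. Consequently,
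\begin{equation}\label{eq:sparse}
\text{$\Delta$ meets at most $4b$ of the windows $t_0-H-1,\dots,t_0+H$,}
\end{equation}
and it meets at most $8b$ of the frames with indices in $J$.

\begin{step}
\emph{Choice of a clock.}
\end{step}

For $t\in J$, let $P'_t$ be the polynomial read from frame $t$ of $\eta'$. Since $t_0$ is altered, $P'_{t_0}\ne P_{t_0}$. Consider the following polynomials:
\begin{itemize}
\item those $P'_t\ne P_{t_0}$ for which $t\in J$ and frame $t$ meets $\Delta$;
\item if $j>j_0$, all $P_t$ for which $t$ is cut.
\end{itemize}
The polynomials of the second kind differ from $P_{t_0}$ by (L1), because $t_0$ is not exceptional. We have at most $10b$ polynomials, and each agrees with $P_{t_0}$ at no more than $k$ points. As $d>10bk$, there is $a\in E$ at which none of them agrees with $P_{t_0}$. Let $c:=(a,P_{t_0}(a))$ and $\chi:=\chi_c$. Below, a \emph{tick} is a tick of $c$ in $\eta$. We have:
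\begin{itemize}
\item[(C1)] $c$ ticks at $t_0$ and at no other index in $J$;
\item[(C2)] if a $\bu$-block contains a tick located at $t2^j$, then it shows all of frame $t$;
\item[(C3)] if $t\in J$ and $P'_t(a)=P_{t_0}(a)$, then $P'_t=P_{t_0}$ and $t\ne t_0$.
\end{itemize}
Property (C1) follows from (L2). For $j=j_0$, property (C2) holds because $\rho\ge2^j$. For $j>j_0$, the index $t$ in (C2) is not cut, by the choice of $a$, so frame $t$ lies inside the block. In (C3), if frame $t$ missed $\Delta$, we would have $t\ne t_0$ and $P'_t=P_t$, contrary to (C1). So the frame meets $\Delta$, and $P'_t=P_{t_0}$ by the choice of $a$. This also rules out $t=t_0$.

\begin{step}
\emph{The readings of the clock form a labeling on an admissible set.}
\end{step}

Define $i$ by $2^i=bR2^j$, so that $2^i\le H2^j\le Q2^j$. We claim that there is a good $\theta$ such that
\begin{equation}\label{eq:long}
\ell(x)\ge(R+1)2^j\quad\text{for all }x\in K_i.
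\end{equation}
Take $\theta$ uniformly at random, and let $\ell(x)<(R+1)2^j$. If $g(x)\le i$, then $x\notin K_i$ whenever $\theta$ is good. If $g(x)>i$, then $\Pr[x\in K_i]\le\ell(x)/2^i\le2/b\le1/(4N)$. Together with \eqref{eq:prob}, this proves the claim. Fix such a $\theta$.

Let $M$ be the set of variables that have a $\bu$-block containing a tick, and put $K:=K_i\cup M$. By (C2) and \eqref{eq:long}, every $x\in K$ satisfies $\ell(x)+2\rho\ge2^j$. By \eqref{eq:gap} and Step~2, we have $2^{g(x)}>2^jQ$, and all blocks of $x$, in both $\bu$ and $\bv$, start at positions congruent modulo $2^jQ$.

For $x\in K$ and a $\bu$-block $[p,p+\ell(x))$ of $x$, put
\[
\chi_x(s):=\chi(p+s)\qquad(0\le s\le\ell(x)).
\]
This function does not depend on the block. Indeed, by (C2), all $\bu$-blocks of $x$ have their ticks at the same offsets. It remains to see that one value of $\chi_x$ can be read from $\varphi(x)$. If $x\in M$, the value at a tick is recorded in its frame, by (L3). If $x\in K_i$, then by \eqref{eq:long} the block contains a window whose batch includes $c$. As $R$ divides $Q$, the corresponding windows in the other blocks of $x$ have the same batch, and (L3) applies again.

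The $\bu$-blocks of variables outside $K$ contain no ticks. Therefore
\[
\alpha(x):=\chi_x(0),\qquad\beta(x):=\chi_x(\ell(x))
\]
is a labeling of $\bu[K]$ by residues modulo $N+1$.

We check that $K$ is admissible. By \eqref{eq:chain}, there are chains
\[
\con(\bu)=K_0\cup M\to\dots\to K_i\cup M=K\quad\text{and}\quad K_i\to\dots\to\varnothing,
\]
so it remains to get from $K$ to $K_i$. If $x\in M\setminus K_i$, then $\ell(x)<2^i\le H2^j$. By (L2), each $\bu$-block of $x$ has exactly one tick, whence $\beta(x)=\alpha(x)+1$. As there are at most $N$ variables, some residue $r_*$ is not a value of $\alpha$ on $M\setminus K_i$. We remove the variables of $M\setminus K_i$ in groups, one group for each value $r$ of $\alpha$. For the group with value $r$, let $\tau$ map the residues $r_*+1,\dots,r$ to 0 and the residues $r+1,\dots,r_*$ to 1. Then $\tau(r'+1)=\tau(r')$ unless $r'\in\{r,r_*\}$. So $\tau\alpha(x)=\tau\beta(x)$ for every variable $x$ of the groups already removed, and $\tau\alpha,\tau\beta$ remains a labeling after these variables are erased from $\bu[K]$. On the current group, $\tau\alpha=0$ and $\tau\beta=1$, as required.

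By Lemma~\ref{lem:label}, $\alpha,\beta$ is a labeling of $\bv[K]$.

\begin{step}
\emph{The contradiction.}
\end{step}

Split the windows $t_0-H,\dots,t_0-1$ into $8b$ intervals of $bR$ windows each. At most $b$ of these intervals meet $B$, and at most $4b$ meet $\Delta$, by \eqref{eq:sparse}. Take one that meets neither, and in it take a window $t_1$ whose batch includes $c$. The interval has length $2^i$ and lies in a single $\bv$-block, so the variable of this block belongs to $K_i$. Choose a window $t_2$ among $t_0+1,\dots,t_0+H$ in the same way.

For a $\bv$-block $[p,p+\ell(x))$ of a variable $x\in K$, put $\chi'(p+s):=\chi_x(s)$ for $0\le s\le\ell(x)$. By Step~5, the final value of $\chi'$ on each such block equals its initial value on the next such block.

Window $t_1$ of $\eta'$ is a copy of a window of $\eta$ lying at the same offset in a $\bu$-block of the same variable. The indices of these two windows are congruent modulo $Q$, so the windows have the same batch. Hence the batch counter field for $c$ in window $t_1$ of $\eta'$ holds $\chi'(t_12^j)$. Since $\eta'$ and $\eta$ agree on window $t_1$, we get $\chi'(t_12^j)=\chi(t_12^j)$. The same applies to $t_2$. By (C1),
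\[
\chi'(t_22^j)=\chi'(t_12^j)+1.
\]
So some position $p\in[t_12^j,t_22^j)$ lies in a $\bv$-block of a variable $x\in K$ and satisfies $\chi'(p+1)\ne\chi'(p)$. At the same offset, a $\bu$-block of $x$ has a tick, located at $t^*2^j$, say. By alignment, $p=t2^j$ with $t\in J$ and $t\equiv t^*\pmod Q$.

By (C2), frame $t$ of $\eta'$ is a copy of frame $t^*$ of $\eta$. Thus $P'_t=P_{t^*}$, and $P'_t(a)=P_{t_0}(a)$. Now (C3) gives $t\ne t_0$ and $P_{t^*}=P_{t_0}$. By (L1), the last equality implies $t^*\equiv t_0\pmod{2^e}$, and so $t\equiv t_0\pmod Q$. This is impossible, since $0<|t-t_0|\le H<Q$.

Hence $\varphi(\bu)=\varphi(\bv)$, and therefore $\varphi(\bu_0)=\varphi(\bv_0)$.
\end{proof}

\section{Varieties of subexponential growth}
\label{sec:subexp}

\subsection{Known results and our contribution}
We turn to semigroups that satisfy a nontrivial balanced identity $Z_n\approx\bw$. That an identity can force subexponential growth without forcing polynomial growth was discovered by Shneerson~\cite{Shn01}; see also \cite{Shn04,Shn05}, which include semigroups whose intermediate growth is very close to exponential. We claim no priority for these qualitative phenomena. Our contribution is a rate that holds for all balanced identities $Z_n\approx\bw$, together with an example that has the same number of iterated logarithms.

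\begin{thm}\label{thm:upper}
For all $n\ge3$ and $k\ge2$, there is $\varepsilon>0$ such that every $k$-generated semigroup $S$ satisfying a nontrivial balanced identity $Z_n\approx\bw$ has
\[
\log\gamma_S(m)\le\frac m{(\log^{(n-3)}m)^{\varepsilon}}\quad\text{for all large }m.
\]
\end{thm}

For $n=3$, the bound is $m^{1-\varepsilon}$. For $n\ge4$, the next result shows that $n-3$ cannot be replaced by $n-4$.

\begin{thm}\label{thm:lower}
Let $n\ge4$, and let $Z_n'$ be obtained from $Z_n$ by interchanging the first two letters. Let $S$ be the free $2$-generated semigroup of the variety defined by $Z_n\approx Z'_n$. Then, for some $c>0$,
\[
\log\gamma_S(m)\ge\frac{cm}{\log^{(n-3)}m}\quad\text{for all large }m.
\]
\end{thm}

The proof of Theorem~\ref{thm:upper} ends with the usual pigeonhole argument for the unavoidability of Zimin words. The proof of Theorem~\ref{thm:lower} is related to the constructions of Zimin-avoiding words of tower length by Arnaud Carayol and Stefan G\"oller~\cite{CG19} and by David Conlon, Jacob Fox, and Benny Sudakov~\cite{CFS19}.

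\subsection{Proofs}
The notation of Section~\ref{sec:exp} is no longer in force.

\subsubsection{The upper bound}
Let $S$ be as in Theorem~\ref{thm:upper}, with a linearly ordered generating set $A$ of size $k$. All constants below depend only on $n$ and $k$. Call a word over $A$ \emph{normal} if it is lexicographically least among the words of the same length that represent the same element of $S$. Factors of normal words are normal, and $\gamma_S(m)$ is at most the number of normal words of length at most $m$.

At the first place where $Z_n$ and $\bw$ differ, let $Z_n$ have $z_i$ and let $\bw$ have $z_j$. Put $\mu:=\min\{i,j\}$. Call a pair $(a,b)$ of letters \emph{bad} if either $\mu=i$ and $a>b$, or $\mu=j$ and $a<b$. Any two distinct letters form a bad pair in exactly one order. Suppose that, for a bad pair $(a,b)$ and a possibly empty word $\bc$,
\begin{equation}\label{eq:bad}
\varphi(z_\mu)\text{ begins with }\bc a,\quad\text{and}\quad\varphi(z_l)\text{ begins with }\bc b\text{ for all }l>\mu.
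\end{equation}
Then $\varphi(\bw)$ has the same length as $\varphi(Z_n)$ and is lexicographically smaller. So $\varphi(Z_n)$ is not normal.

By Proposition~\ref{prop:zimin}, fix $D$ such that every word of length $D$ over $A$ contains an instance of $Z_n$. A \emph{switch} of \emph{type} $(\bh,a,b)$ in a word is a pair of successive, possibly overlapping, occurrences of a factor $\bh$ of length $D$ such that the first is followed by the letter $a$ and the second by a letter $b\ne a$. We locate the switch at the position of this letter $b$. At most one switch is located at each position, and a switch of a factor is a switch of the whole word.

A word is determined by its length, its first $D$ letters, the letter following the first occurrence of each factor of length $D$, and the location and new letter of each switch. Hence the number of words of length $m$ with at most $s$ switches does not exceed
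\begin{equation}\label{eq:count}
k^{D+k^D}\sum_{t\le s}\binom mtk^t.
\end{equation}
We will show that normal words have few switches. Put $M:=D+k^2+2$, and call a word \emph{rich} if it has $M$ switches of the same type.

\begin{lem}\label{lem:rich}
If $\br$ is rich and $\by_2,\dots,\by_{n-1}$ are possibly empty words, then $Z_{n-1}(\br,\by_2,\dots,\by_{n-1})$ is not normal.
\end{lem}

\begin{proof}
The word $\br$ has $2M$ occurrences of some word $\bh$ of length $D$ that are followed alternately by two distinct letters. We first find a number $l$ with $\max\{2,\mu\}\le l\le n-1$ and a factor $\varphi(Z_l)\bc b$ of $\br$ such that \eqref{eq:bad} holds for $z_1,\dots,z_l$.

Suppose that $\mu\ge2$. Name the two letters $a,b$ so that $(a,b)$ is bad. Since $2M-3\ge D+1$, some occurrence of $\bh a$ in $\br$ lies entirely to the left of some occurrence of $\bh b$. By the choice of $D$, the word $\bh$ has a suffix $\varphi(Z_{\mu-1})\bc$. So $\br$ has a factor $\varphi(Z_{\mu-1})\,\bc a\by\,\varphi(Z_{\mu-1})\,\bc b$, where $\by$ may be empty. Put $l:=\mu$ and $\varphi(z_\mu):=\bc a\by$.

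Suppose that $\mu=1$. The word $\br$ has $M-1$ disjoint factors whose first and last letters form a bad pair. Each of them contains two adjacent letters that form a bad pair. As $M-1>k^2$, the word $\br$ has a factor $ab\by ab$ with $(a,b)$ bad. Put $l:=2$, $\varphi(z_1):=a$, and $\varphi(z_2):=b\by$, and let $\bc$ be empty.

Now $Z_{n-l+1}$ is a prefix of $Z_{n-1}$, and $z_1$ occupies every other position in it. Hence the word in the statement has a factor $Z_{n-l+1}(\varphi(Z_l),\bc b\by'_2,\dots,\bc b\by'_{n-l+1})$ for some possibly empty words $\by'_2,\dots,\by'_{n-l+1}$. Since $Z_n=Z_{n-l+1}(Z_l,z_{l+1},\dots,z_n)$, this factor is an instance of $Z_n$ that satisfies~\eqref{eq:bad}.
\end{proof}

\begin{lem}\label{lem:switches}
There is a constant $C\ge1$ such that every normal word of length $m$ with $s\ge1$ switches satisfies $m\le\exp^{(n-3)}\bigl((2m/s)^C\bigr)$.
\end{lem}

\begin{proof}
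Put $\ell:=2m/s\ge2$. If $s$ is bounded by a constant, then $m=O(\ell)$ and the claim is clear. So let $s$ be large.

At least $s/k^{D+2}$ switches have the same type. Split them into consecutive groups of $M+D$, and in each full group take the shortest factor containing the first $M$ switches. These factors are rich and pairwise disjoint, and there are at least $cs$ of them for a constant $c>0$. At most $cs/4$ of them have length greater than $2\ell/c$, and at most $cs/4$ have more than $4/c$ switches. By \eqref{eq:count}, the remaining factors spell at most $\ell^{O(1)}$ distinct words. Hence some rich word $\br_1$ has at least $m/\ell_1$ disjoint occurrences, where $\ell_1:=\ell^{C_1}$ for a constant $C_1\ge1$.

Put $\ell_{t+1}:=8\ell_tk^{8\ell_t+1}$, and suppose that $m\ge2\ell_{n-2}$. We claim that, for each $t\le n-2$, some word $\br_t=Z_t(\br_1,\by_2,\dots,\by_t)$ has at least $m/\ell_t$ disjoint occurrences. Suppose this holds for some $t<n-2$. Pairing consecutive occurrences of $\br_t$, we get at least $m/(4\ell_t)$ disjoint factors of the form $\br_t\by\br_t$. At least $m/(8\ell_t)$ of them have length at most $8\ell_t$, and so at least $m/\ell_{t+1}$ of them are equal. This proves the claim.

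In particular, $\br_{n-2}$ has two disjoint occurrences, contrary to Lemma~\ref{lem:rich}. Therefore $m<2\ell_{n-2}$, and $2\ell_{n-2}\le\exp^{(n-3)}(\ell^C)$ for a suitable constant $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $m$ be large and $\delta:=2(\log^{(n-3)}m)^{-1/C}$. By Lemma~\ref{lem:switches}, a normal word of length $m$ has at most $\delta m$ switches. By \eqref{eq:count}, the logarithm of the number of such words is $O(1+m\delta\log(1/\delta))$. For large $m$, this is at most $m/(\log^{(n-3)}m)^{1/(2C)}$, an eventually increasing function of $m$. Summing over all lengths up to $m$ gives the theorem with $\varepsilon:=1/(3C)$.
\end{proof}

\subsubsection{The lower bound}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $m$ be large. Put
\[
q:=8\lceil\log^{(n-3)}m\rceil,\qquad L_1:=q,\qquad L_{t+1}:=2^{L_t/4}.
\]
If $L_t\ge8y$ and $y\ge3$, then $L_{t+1}\ge8\cdot2^y$. Hence $L_{n-2}\ge m$.

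For $1\le t\le n-3$, take a periodic binary de Bruijn sequence of order $L_t/4$. In this sequence, distinct occurrences of a factor of length at least $L_t/4$ start at least $L_{t+1}$ apart. Put $L:=\lfloor m/(2^{n-2}q)\rfloor$. For $1\le p\le L$, form the tuple consisting of the residue of $p$ modulo $q$, the $p$-th terms of the $n-3$ de Bruijn sequences, and one arbitrary bit. Encode the tuples bijectively by the integers $1,\dots,2^{n-2}q$, and let $i_p$ encode the $p$-th tuple. Consider the word
\[
\bu:=a^{i_1}b^{i_2}a^{i_3}b^{i_4}\cdots
\]
with $L$ runs. The arbitrary bits give $2^L$ such words, all of length at most $m$. It suffices to show that each of them is an isoterm.

Suppose that $\varphi(Z_n)$ or $\varphi(Z'_n)$ is a factor of $\bu$ and that $\varphi(Z_n)\ne\varphi(Z'_n)$. Then $\varphi(z_1)$ and $\varphi(z_2)$ do not commute, and $\varphi(Z_{n-1})$ is a factor of $\bu$. For a word $\bg$, let $r(\bg)$ be the number of its runs other than the first and the last. These inner runs are whole runs of $\bu$ in every occurrence of $\bg$. So if a factor $\bg'$ of $\bu$ has two occurrences of $\bg$, then
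\begin{equation}\label{eq:runs}
r(\bg)\ge1\ \Rightarrow\ r(\bg')>L_1,\qquad r(\bg)\ge L_t/4\ \Rightarrow\ r(\bg')>L_{t+1}\quad(1\le t\le n-3).
\end{equation}

The word $\varphi(z_1z_2z_1)$ contains both letters. It cannot have just two runs, because such a word has no nonempty proper prefix that is also a suffix. Thus $r(\varphi(Z_2))\ge1$, and repeated use of \eqref{eq:runs} gives $r(\varphi(Z_{n-1}))>L_{n-3}$.

Put $\bg:=\varphi(z_{n-1}Z_{n-2})$. The word $\varphi(Z_{n-1})$ is a suffix of $\bg$ followed by $\bg$, so $r(\varphi(Z_{n-1}))\le2r(\bg)+2$. Hence $r(\bg)\ge L_{n-3}/4$. As $n\ge4$, both $Z_n$ and $Z'_n$ have two occurrences of $z_{n-1}Z_{n-2}$. Now \eqref{eq:runs} yields $r(\bu)>L_{n-2}\ge m$, which is absurd. By \eqref{eq:isoterm}, $\bu$ is an isoterm.
\end{proof}

\subsubsection{The classification}
\begin{proof}[Proof of the Main Theorem]
The implications (v)$\Rightarrow$(i)$\Rightarrow$(ii) are obvious. Corollary~\ref{cor:nil} gives (ii)$\Rightarrow$(iii), and (iii)$\Leftrightarrow$(iv) is Proposition~\ref{prop:sapir}(a). Assume (iii) and (iv). If $\V$ is nonperiodic, the identity in (iv) is balanced, and (v) follows from Theorem~\ref{thm:upper} with $n+1$ in place of $n$. If $\V$ is periodic, its groups are locally finite by hypothesis. Then its finitely generated members are finite by Proposition~\ref{prop:sapir}(b), and (v) holds trivially.
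\end{proof}

\begin{cor}
There is an algorithm that decides, given a finite set of balanced identities, whether the variety they define has exponential growth.
\end{cor}

\begin{proof}
The variety contains the additive semigroup of positive integers, so it is nonperiodic. By the Main Theorem, it suffices to test \eqref{eq:isoterm} for one Zimin word. Only finitely many substitutions need to be examined.
\end{proof}

\begin{remk}
Without finite axiomatic rank, Zimin isoterms do not imply exponential growth. All Zimin words are isoterms for the variety generated by the 6-element Brandt monoid~\cite{Sap87}, and hence for the join of this variety with the variety of commutative semigroups. Each finitely generated free semigroup of the join embeds into the direct product of a finite semigroup and a finitely generated free commutative semigroup, so it grows polynomially. In contrast, by Theorem~\ref{thm:exp}, every finitely based variety containing the Brandt monoid has exponential growth.
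\end{remk}

\subsection{Open problems}
Among varieties of finite axiomatic rank, our results leave out the periodic ones in which all nilsemigroups are locally finite but some group is not. Varieties of groups of finite exponent that are not locally finite are of this kind.

\begin{problem}
Does every periodic variety of finite axiomatic rank that is not locally finite have exponential growth?
\end{problem}

Theorems~\ref{thm:upper} and~\ref{thm:lower} agree on the number of logarithms, but not on the exponent.

\begin{problem}
For given $n$ and $k$, find the supremum of the exponents $\varepsilon$ for which Theorem~\ref{thm:upper} holds.
\end{problem}

\section*{Conclusion}
For nonperiodic varieties of finite axiomatic rank, the condition that decides the Burnside problem for nilsemigroups also separates exponential from subexponential growth. There is a gap at this border: if no finitely generated member grows exponentially, then $\log\gamma_S(m)/m$ tends to zero, for every such member $S$, at least as fast as a negative power of one fixed iterated logarithm. For nilsemigroups the gap is wider, since either all finitely generated ones are finite or one of them grows exponentially.

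\end{document}
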